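\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newenvironment{proofclaim}
{\par\medskip\noindent{\it Proof of the claim. }}
{\hfill$\blacksquare$\par\medskip}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{A short proof of the Molla--Treglown theorem on $H$-factors in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a digraph with a homomorphism into a directed path. Molla and Treglown showed that minimum total degree $(1+o(1))n$ forces an $H$-factor in an $n$-vertex digraph whenever $|H|$ divides $n$. We give a short elementary proof of their theorem. It needs no regularity lemma, Hamiltonicity theorem or probabilistic absorbing lemma, and the only result it quotes is the K\H{o}v\'ari--S\'os--Tur\'an theorem. Along the way we show that, under the same degree condition, disjoint complete blow-ups of directed cycles cover all but a bounded number of vertices.
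\end{abstract}

\maketitle

\section{Introduction}
\subsection{Total degree conditions forcing $H$-factors}
This note concerns spanning tilings of dense digraphs. All digraphs are loopless and have no parallel edges, although both $xy$ and $yx$ may be edges. An \emph{$H$-factor} in a (di)graph $G$ is a family of copies of $H$ whose vertex sets partition $V(G)$. The \emph{total degree} of a vertex in a digraph is the sum of its in- and outdegree, and $\delta(G)$ denotes the smallest total degree in $G$.

For graphs, the minimum degree that forces an $H$-factor is well understood. Hajnal and Szemer\'edi~\cite{hs} found it for cliques, Alon and Yuster~\cite{ay} bounded it in terms of the chromatic number of $H$, and K\"uhn and Osthus~\cite{ko} determined it for every $H$ up to an additive constant. For digraphs, sharp results are known for tournaments; see, e.g.,~\cite{cdkm,treglown}.

Recently, Molla and Treglown~\cite[Theorem~1.2]{mt} treated the digraphs $H$ that have a \emph{homomorphism into a directed path}. This means that each vertex of $H$ can be given an integer \emph{level} so that every edge goes from some level $i$ to level $i+1$. Oriented trees and anti-directed cycles are examples.

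\begin{theorem}\cite{mt}\label{mainthm}
For every $\eta>0$ and every digraph $H$ with a homomorphism into a directed path, there is an $n_0\in\N$ with the following property. Every digraph $G$ on $n\geq n_0$ vertices such that $|H|$ divides $n$ and
$$\delta(G)\geq(1+\eta)n$$
has an $H$-factor.
\end{theorem}

As observed in~\cite{mt}, the degree condition is asymptotically sharp for connected $H$ with at least one edge: take two disjoint complete digraphs whose orders are nearly equal and not divisible by $|H|$.

The proof in~\cite{mt} combines the diregularity lemma~\cite{as}, a counting lemma~\cite{ks}, Ghouila-Houri's theorem~\cite{gh} and the absorbing lemma of Lo and Markstr\"om~\cite{lm}. We prove Theorem~\ref{mainthm} without any of these tools. The El-Zahar-type and Ore-type results of~\cite{mt} are not considered here.

\subsection{Tilings by blown-up cycles}
A \emph{$t$-ring} is a complete blow-up of a directed cycle with parts of size $t$. That is, it consists of disjoint $t$-sets $D_i$ ($i\in\mathbb Z_\ell$) for some $\ell\geq2$, called \emph{blocks}, and all edges from $D_i$ to $D_{i+1}$ for each $i$. A \emph{$t$-ring tiling} in $G$ is a family of vertex-disjoint $t$-rings in $G$, possibly of different lengths $\ell$. Our first step is the following result.

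\begin{theorem}\label{ringthm}
For all $\eta>0$ and $t\in\N$ there is a $C=C(\eta,t)\in\N$ such that every $n$-vertex digraph $G$ with $\delta(G)\geq(1+\eta)n$ has a $t$-ring tiling covering all but at most $C$ vertices.
\end{theorem}

A $t$-ring has an $H$-factor whenever $|H|$ divides $t$, so only the leftover vertices remain to be dealt with. For this we set aside, in advance, one complete bipartite digraph of bounded size. Each leftover vertex $x$ replaces a vertex $y$ of a ring, and $y$ in turn replaces a vertex $z$ of the reserved digraph. The released vertices $z$ are chosen to form copies of $H$. A suitable $y$ exists because each of the two replacements is possible for more than half of all vertices $y$.

Several of the ideas have earlier sources. Shifting copies of $H$ around a blown-up cycle, and bringing in a new vertex at the first or last level of $H$, are both taken from~\cite[Section~3]{mt}. Working with many small complete blow-ups in place of a regular partition is the approach of Lang~\cite{lang}, whose general tiling criterion also avoids regularity, and of Lang and Sanhueza-Matamala~\cite{ls}, who found spanning blow-ups of cycles in dense graphs. Enlarging a tiling by passing to a finer scale goes back to Koml\'os~\cite{komlos}; Wang and Wei~\cite{ww} use a version for complete blow-ups. Inserting a vertex between two consecutive vertices is a classical device for directed Hamilton cycles; see, e.g.,~\cite{bt}. Finally, our two-step replacement is in the spirit of the absorbing method~\cite{lm,rrs}. What we add is a direct insertion argument that leaves only boundedly many vertices uncovered, and the observation that an \emph{arbitrary} large complete bipartite subdigraph can then finish the tiling.

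\subsection*{Notation}
We use $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$ in the host digraph $G$, and put $d^\pm(v,X):=|N^\pm(v)\cap X|$. We write $X\to Y$ if $xy\in E(G)$ for all $x\in X$ and $y\in Y$; as there are no loops, $X$ and $Y$ are then disjoint. The set of vertices covered by a ring tiling $\cR$ is $V(\cR)$. For a block $D$, the next and previous blocks of its ring are $D^+$ and $D^-$. Thus $D^+\neq D$ always, while $D^+=D^-$ in a ring of length two.

\subsection*{Organisation of the paper}
Section~\ref{sec:pre} records two standard facts. Theorem~\ref{ringthm} is proved in Section~\ref{sec:ring} and Theorem~\ref{mainthm} in Section~\ref{sec:main}. Section~\ref{sec:open} contains two questions.

\section{Useful results}\label{sec:pre}
We need the following weak form of the K\H{o}v\'ari--S\'os--Tur\'an theorem.

\begin{theorem}\cite{kst}\label{kst}
Let $q\in\N$. An $n$-vertex graph with no copy of $K_{q,q}$ has at most $n^{2-1/q}+qn$ edges.
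\end{theorem}

The next fact provides many places at which a vertex can be inserted into a cycle.

\begin{fact}\label{insert}
Let $G$ be an $n$-vertex digraph with $\delta(G)\geq(1+\eta)n$ and let $\sigma$ be a permutation of $V(G)$. For each $v\in V(G)$, at least $\eta n$ vertices $u$ satisfy $u\in N^-(v)$ and $\sigma(u)\in N^+(v)$.
\end{fact}
\begin{proof}
The sizes of $N^-(v)$ and $\sigma^{-1}(N^+(v))$ sum to at least $(1+\eta)n$.
\end{proof}

\section{Proof of Theorem~\ref{ringthm}}\label{sec:ring}
Set
$$K:=\lceil4/\eta\rceil,\qquad r:=6K^2,\qquad w_0:=K^rt,\qquad C:=w_02^{w_0+1}.$$
We may assume that $n>C$. Let $f(s)$ be the largest number of vertices covered by an $s$-ring tiling in $G$. Splitting each block arbitrarily into $K$ equal parts turns a $Ks$-ring into $K$ disjoint $s$-rings. Hence
$$n\geq f(t)\geq f(Kt)\geq\dots\geq f(K^rt)\geq0.$$
So for some $0\leq i<r$, the numbers $s:=K^it$ and $w:=Ks\leq w_0$ satisfy
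\begin{equation}\label{eq:scale}
f(s)\leq f(w)+n/r.
\end{equation}

Fix a $w$-ring tiling $\cR$ covering $f(w)$ vertices, and let $U:=V(G)\setminus V(\cR)$. Partition $U$ into $w$-sets and at most one smaller set. These sets, together with the blocks of $\cR$, are called \emph{cells}; there are $\lceil n/w\rceil\leq2n/w$ of them. Let $\sigma$ be a permutation of $V(G)$ that maps each block $D$ onto $D^+$ and fixes each vertex of $U$.

A \emph{detour} is a pair $(X,Y)$ of $s$-sets such that $X$ lies in a cell, $Y\subseteq U$ and
$$X\to Y\to\sigma(X).$$
Its \emph{support} is $D\cup D^+\cup Y$ if $X$ lies in a block $D$, and is $X\cup Y$ if $X\subseteq U$. Take a maximal family of detours with pairwise disjoint supports. Let $p$ be the number of its members and let $Z$ be the union of their supports.

\begin{claim}\label{clm:cover}
Some $s$-ring tiling covers $V(\cR)\cup Z$.
\end{claim}
\begin{proofclaim}
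Since the supports are disjoint, each block of $\cR$ contains at most one of the sets $X$, $\sigma(X)$ arising from the family. We can therefore split each ring of $\cR$ into $K$ disjoint $s$-rings, the first of which has all such sets in that ring among its blocks. Now consider each detour $(X,Y)$ in the family. If $X\subseteq V(\cR)$, then $X$ and $\sigma(X)$ are consecutive blocks of an $s$-ring, and we insert $Y$ between them. If $X\subseteq U$, then $\sigma(X)=X$, and we add the ring of length two with blocks $X$ and $Y$.
\end{proofclaim}

The sets $Y$ contribute $ps$ vertices outside $V(\cR)$, so Claim~\ref{clm:cover} and \eqref{eq:scale} give $ps\leq n/r$. Thus $|Z|\leq3wp\leq3Kn/r=n/(2K)$.

\begin{claim}\label{clm:few}
$|U\setminus Z|<w2^{w+1}$.
\end{claim}
\begin{proofclaim}
Suppose not. For $v\in U\setminus Z$, let $I_v$ be the set of vertices $u$ with $u\in N^-(v)\setminus Z$ and $\sigma(u)\in N^+(v)\setminus Z$. By Fact~\ref{insert},
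$$|I_v|\geq\eta n-2|Z|\geq3n/K.$$
The cells that meet $I_v$ in fewer than $s$ vertices account for at most $s\cdot2n/w=2n/K$ vertices of $I_v$. Hence at least $n/(Kw)$ cells contain an $s$-subset of $I_v$.

So the number of pairs $(v,X)$, where $v\in U\setminus Z$ and $X$ is an $s$-subset of $I_v$ lying in a cell, is at least
$$w2^{w+1}\cdot\frac{n}{Kw}=s\cdot2^w\cdot\frac{2n}{w}.$$
The cells have at most $2^w\cdot2n/w$ subsets in total, so some $X$ is paired with at least $s$ vertices $v$. If $Y$ consists of $s$ of these vertices, then $(X,Y)$ is a detour, and $X$, $\sigma(X)$ and $Y$ all avoid $Z$. Each block of $\cR$ is either contained in $Z$ or disjoint from it, so the whole support of $(X,Y)$ avoids $Z$. This contradicts the maximality of the family.
\end{proofclaim}

The two claims yield $f(t)\geq f(s)\geq n-|U\setminus Z|\geq n-C$, as required. \qed

\section{Proof of Theorem~\ref{mainthm}}\label{sec:main}
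Let $H$ be as in Theorem~\ref{mainthm} and put $h:=|H|$. Fix levels for the vertices of $H$, with lowest level $1$ and highest level $k$.

Given a ring tiling $\cR$, we say that a vertex $x\notin V(\cR)$ \emph{fits} a block $D$ if
$$d^+(x,D^+)\geq h\qquad\text{or}\qquad d^-(x,D^-)\geq h.$$
Blocks $D_1$ and $D_2$ are \emph{far apart} if $D_1^-\cup D_1\cup D_1^+$ and $D_2^-\cup D_2\cup D_2^+$ are disjoint. A given block is far apart from all but at most five blocks.

\begin{lemma}\label{swap}
Let $\cR$ be a $t$-ring tiling in a digraph $G$, where $h$ divides $t$. Let $y_1,\dots,y_m$ lie in blocks $D_1,\dots,D_m$ of $\cR$ that are pairwise far apart, and let $x_1,\dots,x_m\notin V(\cR)$ be distinct vertices such that $x_j$ fits $D_j$ for each $j$. Then the subdigraph of $G$ induced by
$$\bigl(V(\cR)\setminus\{y_1,\dots,y_m\}\bigr)\cup\{x_1,\dots,x_m\}$$
has an $H$-factor.
\end{lemma}
\begin{proof}
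Consider a ring with blocks $B_a$ ($a\in\mathbb Z_\ell$). For each $a\in\mathbb Z_\ell$, take $t/h$ copies of $H$ and assign their vertices of level $i$ to $B_{a+i}$, for all $i$. Every block is assigned exactly $t/h$ copies of each vertex of $H$, and so $t$ vertices in all. This gives an $H$-factor of the ring in which every block contains a vertex of level $1$ and a vertex of level $k$. Do this in each ring of $\cR$, and note that permuting the vertices within a block yields another such $H$-factor.

Suppose that $d^+(x_j,D_j^+)\geq h$. Pick a vertex of level $1$ in $D_j$. In its copy of $H$ it has no in-neighbours and fewer than $h$ out-neighbours, all lying in $D_j^+$. Permute $D_j$ so that this vertex becomes $y_j$, and permute $D_j^+$ so that these out-neighbours lie in $N^+(x_j)$. Now $x_j$ can take the place of $y_j$. If instead $d^-(x_j,D_j^-)\geq h$, argue symmetrically with a vertex of level $k$ and the block $D_j^-$. Different indices $j$ involve different blocks, so all $m$ replacements can be made together.
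\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Set $t:=h\lceil4/\eta\rceil$, let $C:=C(\eta/2,t)$ be given by Theorem~\ref{ringthm}, and put
$$q:=Ct,\qquad n_0:=\bigl\lceil\max\{(5/\eta)^q,\ 16q/\eta\}\bigr\rceil.$$
Let $G$ be a digraph on $n\geq n_0$ vertices as in the theorem.

By Fact~\ref{insert} with $\sigma$ the identity, the graph of pairs joined in both directions in $G$ has at least $\eta n^2/2>n^{2-1/q}+qn$ edges. So Theorem~\ref{kst} provides $q$-sets $A,B$ with $A\to B\to A$. Partition them into $t$-sets $A_1,\dots,A_C$ and $B_1,\dots,B_C$, and let $\cS$ be the tiling formed by the $C$ rings $(A_j,B_j)$ of length two.

Deleting $A\cup B$ from $G$ leaves minimum total degree at least $(1+\eta)n-4q\geq(1+\eta/2)n$. By Theorem~\ref{ringthm}, the remaining digraph has a $t$-ring tiling $\cR$ that covers all of its vertices except $x_1,\dots,x_m$, where $m\leq C$. As $h$ divides both $n$ and $t$, it divides $m$.

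List the vertices of $m/h$ disjoint copies of $H$. For $j\in[m]$, choose $z_j\in A_j$ if the $j$th vertex in the list has odd level, and $z_j\in B_j$ otherwise. Since $A\to B\to A$, the digraph $G[\{z_1,\dots,z_m\}]$ has an $H$-factor.

\begin{claim}\label{clm:middle}
For each $j\in[m]$ there are at least $5q$ vertices $y\in V(\cR)$ such that $x_j$ fits the block of $\cR$ containing $y$, and $y$ fits the block of $\cS$ containing $z_j$.
\end{claim}
\begin{proofclaim}
Let $P$ be the union of the blocks of $\cR$ that $x_j$ fits. At most $2q+m\leq3q$ vertices lie outside $V(\cR)$. Summing over the at most $n/t$ blocks $D$ of $\cR$, we obtain
$$(1+\eta)n-6q\leq\sum_D\bigl(d^+(x_j,D^+)+d^-(x_j,D^-)\bigr)\leq2|P|+2hn/t,$$
because each term is at most $2t$, and is less than $2h$ unless $x_j$ fits $D$.

Let $S$ be whichever of $A_j,B_j$ does not contain $z_j$, and let $Q$ be the set of $y\in V(G)$ with $d^+(y,S)\geq h$ or $d^-(y,S)\geq h$. Summing the total degrees of the $t$ vertices of $S$ gives, in the same way,
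$$(1+\eta)nt\leq\sum_{y\in V(G)}\bigl(d^+(y,S)+d^-(y,S)\bigr)\leq2t|Q|+2hn.$$

As $h/t\leq\eta/4$, we get $|P|\geq(1/2+\eta/4)n-3q$ and $|Q|\geq(1/2+\eta/4)n$. Therefore $|P\cap Q|\geq\eta n/2-3q\geq5q$. Since $S$ both precedes and follows the block containing $z_j$, every $y\in P\cap Q$ is as required.
\end{proofclaim}

For $j=1,\dots,m$ in turn, choose a vertex $y_j$ as in Claim~\ref{clm:middle} whose block is far apart from the blocks of $y_1,\dots,y_{j-1}$. This is possible, since the earlier choices exclude at most $5t(j-1)<5q$ vertices.

Apply Lemma~\ref{swap} to $\cR$, with each $x_j$ replacing $y_j$. Apply it also to $\cS$, with each $y_j$ replacing $z_j$; the blocks containing the $z_j$ lie in different rings, so they are far apart. The two resulting $H$-factors are disjoint and together cover exactly $V(G)\setminus\{z_1,\dots,z_m\}$. Adding the $H$-factor of $G[\{z_1,\dots,z_m\}]$ completes the proof.
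\end{proof}

\section{Open problems}\label{sec:open}
For $t\geq2$, the leftover in Theorem~\ref{ringthm} cannot be removed, even when $t$ divides $n$. Take two disjoint complete digraphs whose orders are close to $n/2$ and not divisible by $t$, and add all edges from the first to the second. The minimum total degree is $3n/2-O(1)$, but every ring lies inside one of the two parts, so no $t$-ring tiling is spanning. Our value of $C$ is doubly exponential in a power of $1/\eta$, and we have not tried to optimise it.

\begin{question}
Does Theorem~\ref{ringthm} hold with $C$ bounded by a polynomial in $t$ and $1/\eta$?
\end{question}

Our proof, like that in~\cite{mt}, uses the error term $\eta n$ throughout. The theorem of K\"uhn and Osthus~\cite{ko} suggests asking whether a constant would do.

\begin{question}
Let $H$ have a homomorphism into a directed path. Is there a constant $c_H$ such that $\delta(G)\geq n+c_H$ forces an $H$-factor in every $n$-vertex digraph $G$ with $n$ divisible by $|H|$?
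\end{question}

\end{document}
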